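# A short proof of the curvature formula for the conical Weil–Petersson metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Schumacher and Trapani on the Kähler property, the fiber integral formula and the curvature of the Weil–Petersson metric for hyperbolic cone surfaces. It applies to all cone angles in $(0,2\pi)$.

## 1. Introduction

The curvature tensor of the classical Weil–Petersson metric was found by Tromba [12] and Wolpert [14]. Siu [10] and Schumacher [7] computed it by means of canonical lifts of tangent vectors, and a short version of their argument appears in Liu–Sun–Yau [5]. Berndtsson [2] deduced it from a curvature formula for direct images, which Cao, Guenancia and Păun [3] generalized to certain singular metrics.

A weighted punctured Riemann surface is a compact Riemann surface with marked points $p_\nu$ carrying weights $0<a_\nu<1$. If $K_X+\sum a_\nu p_\nu$ has positive degree, there is a hyperbolic metric with cone angles $2\pi(1-a_\nu)$, and it induces a Weil–Petersson metric on Teichmüller space. In genus zero, Takhtajan and Zograf [11] showed that this metric is Kähler. Schumacher and Trapani [8, 9] treated arbitrary genus. They proved that the metric is smooth, Kähler and given by a fiber integral. For weights greater than $1/2$ they also proved the Tromba–Wolpert formula.

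The purpose of this note is to reprove these results (Theorems 4.3, 5.3 and 6.2), with the curvature formula extended to all weights in $(0,1)$. We do not revisit the application of the fiber integral formula to determinant bundles in [9, §6].

The curvature computation in [9] differentiates a singular integral twice along singular vector fields and then integrates by parts several times. Each step needs its own boundary estimate, and the last needs a subharmonicity argument. Moreover, the computation passes through $\int|\mu|^4g\,dA$ for harmonic Beltrami differentials $\mu$, which in general diverges if some weight is at most $1/3$.

Here no fiber integral is differentiated. The coefficients of the metric occur in the pointwise identity (4.3). One derivative of it gives the Kähler property. A second derivative gives the curvature, up to $\bar\partial$ of an explicit vector field that vanishes at the punctures (Lemma 6.1). The curvature formula then follows from one application of Stokes' theorem.

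Lemma 6.1 is the new step. The implicit function argument in Section 2 is that of [9, §2]. Horizontal lifts and equation (5.3) go back to [7, 10]. Proposition 4.2 corresponds to [9, §4], and our proof adapts the genus zero argument of [11, Theorem 2]. All of these are proved below. Besides standard elliptic theory, we quote only the existence and uniqueness of the conical metric on a single surface and the usual description of the cotangent bundle of Teichmüller space.

## 2. Conical metrics in families

Fix a genus $\gamma$ and weights $0<a_1,\dots,a_n<1$ with $2\gamma-2+\sum a_\nu>0$. Let $f:\mathcal X\to S$ be the universal family over a small open set $S\subset\mathcal T_{\gamma,n}$ with holomorphic coordinates $s^1,\dots,s^N$. The punctures form $n$ disjoint holomorphic sections, whose complement we call $\mathcal X'$. For a fiber $X$ we put $X'=X\cap\mathcal X'$.

We use local holomorphic coordinates $(z,s)$ with $f(z,s)=s$, and write $\partial_i=\partial/\partial s^i$ and $dA=\frac{\sqrt{-1}}2dz\wedge d\bar z$. Near each section we fix a coordinate $z$ in which the section is $\{z=0\}$. There $a$ denotes its weight and $r=|z|$. All $O$-estimates refer to $r\to0$ on a fixed fiber.

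By [4, 6, 13], each $X'$ carries a unique smooth metric $g|dz|^2$, $g=e^\phi$, such that
$$\phi_{z\bar z}=g \tag{2.1}$$
and $\phi+a\log r^2$ extends continuously to each puncture. This is the normalization of [9]. Subscripts on $\phi$ denote partial derivatives, and $\Delta=g^{-1}\partial_z\partial_{\bar z}$.

Choose a smooth family $h|dz|^2$ of metrics on the compact fibers with $h=1$ near the sections, and put $\Delta_h=h^{-1}\partial_z\partial_{\bar z}$. Function spaces on $X$ are taken with respect to $h$. Fix $p>1$ so close to $1$ that $r^{-2a}$ and $r^{2a-2}$ are locally in $L^p$ for each of the weights. The space $W^{2,p}(X)$ embeds compactly into $C^0\cap W^{1,2}$. In particular, Green's formulas hold on it, by density of smooth functions.

**Lemma 2.1.**

(i) *If $u$ is smooth and bounded on $X'$ and $\Delta_hu\in L^p$, then $u\in W^{2,p}(X)$.*

(ii) *The operator $\Delta_h-g/h:W^{2,p}(X)\to L^p(X)$ is an isomorphism.*

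*Proof.* (i) Near a puncture, subtract from $u$ the logarithmic potential of $\partial_z\partial_{\bar z}u$, which lies in $W^{2,p}$. The difference is bounded and harmonic on a punctured disk, so it extends harmonically.

(ii) Since $g/h\in L^p$, the operator is a compact perturbation of $\Delta_h$ and has index zero. An element $u$ of its kernel satisfies $\int_X(|\partial_zu|^2+g|u|^2)\,dA=0$, so $u=0$. ∎

Thus $(1-\Delta)^{-1}F\in W^{2,p}(X)$ is defined whenever $gF/h\in L^p$. This is the inverse used in [9]. By Green's formula it is symmetric with respect to $g\,dA$.

**Proposition 2.2.** *The family $g$ is smooth on $\mathcal X'$. Near a section, let $u$ be $\phi+a\log r^2$ or any of its derivatives, of any order, with respect to $s$ and $\bar s$. Then on each fiber $u$ is of class $W^{2,p}$ near the puncture, and*
$$u=O(1),\qquad |\partial_zu|+|\partial_{\bar z}u|=O(r^{-a}). \tag{2.2}$$

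*Proof.* Let $X=\mathcal X_{s_0}$. After shrinking $S$, choose a smooth trivialization $\mathcal X\cong X\times S$ that is given by $(z,s)$ near the sections. Take a smooth positive function $\rho$ on $X'$ that equals $r^{-2a}$ near the punctures, and write $g=e^w\rho h$. Near the sections $w=\phi+a\log r^2$. Equation (2.1) becomes
$$\Phi(s,w):=\Delta_{h(s)}w-\rho e^w+\kappa(s)=0,$$
where $\kappa=\Delta_h\log(\rho h)$ is smooth and vanishes near the punctures. Lemma 2.1(i) gives $w(s_0)\in W^{2,p}(X)$.

The map $\Phi:S\times W^{2,p}(X,\mathbb R)\to L^p(X,\mathbb R)$ is smooth, because $\rho\in L^p$ and $W^{2,p}\subset C^0$. Its derivative in $w$ at $(s_0,w(s_0))$ is the isomorphism of Lemma 2.1(ii). By the implicit function theorem and uniqueness of the conical metric, $s\mapsto w(s)\in W^{2,p}(X)$ is smooth.

Off the punctures the equation has smooth coefficients. The usual elliptic bootstrap therefore makes $s\mapsto w(s)$ smooth into every $W^{k,p}_{\rm loc}(X')$, so $w$ is smooth on $\mathcal X'$.

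It remains to bound the gradient of $u$. Differentiating $\partial_z\partial_{\bar z}w=r^{-2a}e^w$ in the parameters shows that $\partial_z\partial_{\bar z}u$ is $O(r^{-2a})$, hence $O(r^{-1-a})$. As in Lemma 2.1(i), $u$ is the logarithmic potential of this function plus a harmonic function. Consequently
$$|\partial_zu|+|\partial_{\bar z}u|\le C+C\int_{\mathbb C}\frac{dA(\zeta)}{|\zeta|^{1+a}\,|\zeta-z|}=C+C'r^{-a}.$$
The integral converges since $0<a<1$, and the equality follows by scaling. ∎

## 3. The Weil–Petersson inner product

Let $Q(X)$ be the space of holomorphic quadratic differentials on $X'$ with at most simple poles at the punctures. By a partition of unity, choose smooth lifts $W_i=\partial_i+b_i\partial_z$ of $\partial/\partial s^i$ to $\mathcal X$, with $b_i=0$ near the sections. The Beltrami differential $\partial_{\bar z}b_i$ represents the Kodaira–Spencer class of $\partial/\partial s^i$.

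The Kodaira–Spencer map and Serre duality identify $T^*S$, as a holomorphic vector bundle, with the bundle of the spaces $Q(\mathcal X_s)$ (see [1, Chapters XI and XV]). Explicitly, $ds^1,\dots,ds^N$ correspond to differentials $\psi^m(z,s)\,dz^2$ that are holomorphic in $(z,s)$ on $\mathcal X'$, form a basis of each $Q(\mathcal X_s)$, and satisfy
$$\int_{\mathcal X_s}\psi^m\,\partial_{\bar z}b_i\,dA=\delta^m_i. \tag{3.1}$$
No metric enters this statement.

**Definition 3.1** ([8, 9])**.** The *Weil–Petersson metric* $G_{i\bar\jmath}$ is dual to the inner product $\int_X\psi\,\overline{\psi'}\,g^{-1}dA$ on $Q(X)$. Its form is $\omega^{WP}=\frac{\sqrt{-1}}2\sum G_{i\bar\jmath}\,ds^i\wedge d\bar s^j$. A Beltrami differential is *harmonic* if it equals $\bar\psi/g$ for some $\psi\in Q(X)$.

The harmonic representative $\mu_i$ of $\partial/\partial s^i$ is the unique harmonic Beltrami differential with $\int_X\psi^m\mu_i\,dA=\delta_i^m$ for all $m$. By the definition of the dual metric,
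$$g\mu_i=\sum_mG_{i\bar m}\overline{\psi^m},\qquad G_{i\bar\jmath}=\int_X\mu_i\bar\mu_j\,g\,dA. \tag{3.2}$$
The product of a harmonic Beltrami differential and an element of $Q(X)$ is $O(r^{2a-2})$, hence locally in $L^p$.

## 4. Kodaira–Spencer classes and the Kähler property

The following is the only boundary estimate we need.

**Lemma 4.1.** *Let $\xi\,\partial_z$ be a smooth vector field on $X'$ with $\xi\to0$ at the punctures. If $\psi\in Q(X)$ and $\psi\,\partial_{\bar z}\xi$ is integrable, then $\int_X\psi\,\partial_{\bar z}\xi\,dA=0$.*

*Proof.* Apply Stokes' theorem to $\psi\xi\,dz$ outside the disks $r<\varepsilon$. Since $\psi=O(1/r)$, the boundary integrals tend to zero with $\varepsilon$. ∎

The form $\omega_{\mathcal X}=\frac{\sqrt{-1}}2\partial\bar\partial\phi$ is globally defined on $\mathcal X'$ and positive along the fibers. The *horizontal lift* of $\partial/\partial s^i$ is its lift orthogonal to the fibers:
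$$V_i=\partial_i+v_i\partial_z,\qquad gv_i=-\phi_{i\bar z}. \tag{4.1}$$
Near a section, $v_i=-r^{2a}e^{-w}\partial_{\bar z}\partial_iw$ with $w=\phi+a\log r^2$. Hence (2.2) shows that
$$v_i\text{ and all its derivatives with respect to }s,\bar s\text{ are }O(r^a). \tag{4.2}$$

**Proposition 4.2.** *We have $\mu_i=\partial_{\bar z}v_i$. In any chart, with $\tau=\frac12\phi_{\bar z}^2-\phi_{\bar z\bar z}$,*
$$\sum_mG_{i\bar m}\overline{\psi^m}=g\mu_i=\partial_i\tau. \tag{4.3}$$

*Proof.* The function $\partial_{\bar z}v_i$ is the coefficient of the Beltrami differential $\bar\partial V_i|_{X'}$. By (4.1),
$$g\,\partial_{\bar z}v_i=\phi_{\bar z}\phi_{i\bar z}-\phi_{i\bar z\bar z}=\partial_i\tau.$$
Equation (2.1) gives $\partial_z\tau=0$, so this expression is antiholomorphic in $z$. By Proposition 2.2, $\phi_{\bar z}\phi_{i\bar z}=O(r^{-1-a})$ and $\phi_{i\bar z\bar z}\in L^p$ near a puncture. The expression is therefore integrable, and so has at most a simple pole. This shows that $\partial_{\bar z}v_i$ is harmonic.

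By (4.2), Lemma 4.1 applies to the vertical field $V_i-W_i$. Together with (3.1) it gives $\int_X\psi^m\,\partial_{\bar z}v_i\,dA=\delta_i^m$. Hence $\partial_{\bar z}v_i=\mu_i$, and (4.3) follows from (3.2). ∎

**Theorem 4.3.** *The Weil–Petersson metric is smooth and Kähler.*

*Proof.* Since the $\psi^m$ are linearly independent, there are $N$ points of $X'$ at which their values form an invertible matrix. Keep the $z$-coordinates of these points fixed and let $s$ vary. Then (4.3) is an invertible linear system for the $G_{i\bar m}$ with smooth data, so $G$ is smooth.

Since $\partial_k\overline{\psi^m}=0$, differentiating (4.3) gives
$$\sum_m(\partial_kG_{i\bar m})\,\overline{\psi^m}=\partial_k(g\mu_i)=\partial_k\partial_i\tau. \tag{4.4}$$
The right side is symmetric in $i$ and $k$. Hence $\partial_kG_{i\bar m}=\partial_iG_{k\bar m}$. ∎

## 5. Horizontal lifts and the fiber integral

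The inner products of the horizontal lifts with respect to $\omega_{\mathcal X}$ are the functions
$$\chi_{i\bar\jmath}=\phi_{i\bar\jmath}-gv_i\bar v_j=\phi_{i\bar\jmath}+v_i\phi_{z\bar\jmath}.$$
They are globally defined on $\mathcal X'$, and they are bounded on each fiber by (2.2) and (4.2).

**Lemma 5.1.** *In any chart of $\mathcal X'$,*
$$\partial_{\bar z}\chi_{i\bar\jmath}=-g\,(\partial_{\bar\jmath}v_i+\bar v_j\mu_i)=-g\,\overline{V_j}(v_i), \tag{5.1}$$
$$\partial_z(g\,\partial_{\bar\jmath}v_i)=-g\chi_{i\bar\jmath}. \tag{5.2}$$

*Proof.* By (2.1) and (4.1),
$$\partial_{\bar z}(\phi_{i\bar\jmath}+v_i\phi_{z\bar\jmath})=-\partial_{\bar\jmath}(gv_i)-g\bar v_j\mu_i+v_i\,\partial_{\bar\jmath}g,$$
which is (5.1). Applying $\partial_z$ to $gv_i=-\phi_{i\bar z}$ and dividing by $g$ gives $\partial_zv_i+\phi_zv_i+\phi_i=0$. Applying $\partial_{\bar\jmath}$ to this gives $(\partial_z+\phi_z)\partial_{\bar\jmath}v_i=-\chi_{i\bar\jmath}$, which is (5.2). ∎

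**Proposition 5.2.** *On each fiber, $\chi_{i\bar\jmath}=(1-\Delta)^{-1}(\mu_i\bar\mu_j)$.*

*Proof.* Apply $\partial_z$ to (5.1), and use (5.2), $\partial_z(g\mu_i)=0$ and $\partial_z\bar v_j=\bar\mu_j$. On $X'$ this gives
$$\partial_z\partial_{\bar z}\chi_{i\bar\jmath}=g\chi_{i\bar\jmath}-g\mu_i\bar\mu_j. \tag{5.3}$$
The function $\chi_{i\bar\jmath}$ is bounded and the right side is in $L^p$. By Lemma 2.1(i), $\chi_{i\bar\jmath}\in W^{2,p}(X)$. ∎

**Theorem 5.3.** *The Weil–Petersson form is the fiber integral*
$$\omega^{WP}=\int_{\mathcal X/S}\frac{\omega_{\mathcal X}^2}{2!}.$$

(The factor $2!$ is suppressed in [9].)

*Proof.* With $\theta=dz-\sum v_i\,ds^i$ we have
$$\omega_{\mathcal X}=\tfrac{\sqrt{-1}}2\Big(g\,\theta\wedge\bar\theta+\sum\chi_{i\bar\jmath}\,ds^i\wedge d\bar s^j\Big).$$
So the coefficient of $\frac{\sqrt{-1}}2ds^i\wedge d\bar s^j$ in the fiber integral is $\int_X\chi_{i\bar\jmath}\,g\,dA$. Since $\chi_{i\bar\jmath}\in W^{2,p}(X)$, the left side of (5.3) has integral zero. The coefficient therefore equals $\int_X\mu_i\bar\mu_j\,g\,dA=G_{i\bar\jmath}$. ∎

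Every holomorphic family of weighted punctured surfaces over a complex manifold is locally a pull-back of the universal one, and $\omega_{\mathcal X}$ and $\omega^{WP}$ commute with pull-back. Thus, for every such family, $\omega^{WP}$ is smooth, closed and given by Theorem 5.3.

## 6. The curvature tensor

Fix $s_0\in S$ and let $X=\mathcal X_{s_0}$. By Theorem 4.3 we can choose holomorphic coordinates in which all first derivatives of $G_{i\bar\jmath}$ vanish at $s_0$. In such coordinates the curvature tensor at $s_0$ is $R_{i\bar\jmath k\bar\ell}=-\partial_k\partial_{\bar\ell}G_{i\bar\jmath}$. Equation (4.4) then shows that, along $X'$,
$$\partial_k(g\mu_i)=0,\qquad \partial_{\bar\ell}\big(g^{-1}\partial_k(g\mu_i)\big)=-g^{-1}\sum_mR_{i\bar mk\bar\ell}\,\overline{\psi^m}. \tag{6.1}$$

**Lemma 6.1.** *For fixed $i,k,\ell$, the local functions*
$$\eta=(\partial_k+\phi_k)\,\partial_{\bar\ell}v_i-\chi_{i\bar\ell}\,v_k$$
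*define a global vector field $\eta\,\partial_z$ on $X'$. It satisfies $\eta=O(r^a)$ at the punctures, and*
$$-\partial_{\bar z}\eta=g^{-1}\sum_mR_{i\bar mk\bar\ell}\,\overline{\psi^m}+\chi_{k\bar\ell}\,\mu_i+\chi_{i\bar\ell}\,\mu_k. \tag{6.2}$$

*Proof.* The estimate follows from (4.2), because $\phi_k$ and $\chi_{i\bar\ell}$ are bounded.

Next, differentiate $\eta$, using $\phi_{k\bar z}=-gv_k$ and (5.1):
$$
\begin{aligned}
\partial_{\bar z}\eta
&=(\partial_k+\phi_k)\,\partial_{\bar\ell}\mu_i-gv_k\,\partial_{\bar\ell}v_i+gv_k(\partial_{\bar\ell}v_i+\bar v_\ell\mu_i)-\chi_{i\bar\ell}\,\mu_k\\
&=\partial_{\bar\ell}(\partial_k\mu_i+\phi_k\mu_i)-(\phi_{k\bar\ell}-gv_k\bar v_\ell)\,\mu_i-\chi_{i\bar\ell}\,\mu_k\\
&=\partial_{\bar\ell}\big(g^{-1}\partial_k(g\mu_i)\big)-\chi_{k\bar\ell}\,\mu_i-\chi_{i\bar\ell}\,\mu_k.
\end{aligned}
$$
By (6.1) this is (6.2).

It remains to see that $\eta\,\partial_z$ is independent of the chart. By (5.2) and then (5.1),
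$$g\eta=V_k(g\,\partial_{\bar\ell}v_i)=-V_k(\partial_{\bar z}\chi_{i\bar\ell})-V_k(\bar v_\ell\cdot g\mu_i).$$
Along $X'$ we have $V_k(g\mu_i)=0$, by (6.1) and $\partial_z(g\mu_i)=0$. The conjugate of (5.1) gives $gV_k(\bar v_\ell)=-\partial_z\chi_{k\bar\ell}$. Hence, along $X'$,
$$g\eta=-V_k(\partial_{\bar z}\chi_{i\bar\ell})+\mu_i\,\partial_z\chi_{k\bar\ell}.$$
Both terms transform as coefficients of $(0,1)$-forms on $X'$. This is clear for the second. For the first, a change of chart $z'=F(z,s)$ multiplies $\partial_{\bar z}\chi_{i\bar\ell}$ by the antiholomorphic function $1/\overline{\partial_zF}$, which the global $(1,0)$-field $V_k$ annihilates. Dividing by $g$, we conclude that $\eta$ transforms as the coefficient of a vector field. ∎

**Theorem 6.2.** *Let $0<a_\nu<1$ and $2\gamma-2+\sum a_\nu>0$. Let $s^1,\dots,s^N$ be any holomorphic coordinates near $s_0\in\mathcal T_{\gamma,n}$, and let $\mu_i$ be the harmonic representative of $\partial/\partial s^i$ on $X=\mathcal X_{s_0}$. Then the curvature tensor of the Weil–Petersson metric at $s_0$ is*
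$$R_{i\bar\jmath k\bar\ell}=\int_X(\Delta-1)^{-1}(\mu_i\bar\mu_j)\;\mu_k\bar\mu_\ell\;g\,dA+\int_X(\Delta-1)^{-1}(\mu_i\bar\mu_\ell)\;\mu_k\bar\mu_j\;g\,dA.$$

*Proof.* Both sides are tensors, so we may use the coordinates chosen above. Multiply (6.2) by $g\bar\mu_j\in Q(X)$. Each term on the right is then $O(r^{2a-2})$, hence integrable. By Lemmas 6.1 and 4.1 the left side has integral zero. Since $\int_X\overline{\psi^m\mu_j}\,dA=\delta_j^m$, we obtain
$$R_{i\bar\jmath k\bar\ell}=-\int_X\big(\chi_{k\bar\ell}\,\mu_i\bar\mu_j+\chi_{i\bar\ell}\,\mu_k\bar\mu_j\big)\,g\,dA.$$
Now insert Proposition 5.2, and use the symmetry of $(1-\Delta)^{-1}$ in the first term. ∎
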